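# Greedy borrowing wins the simplicial dollar game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Perkinson proved that a chain of sufficiently large degree on a simplicial complex is winnable in the dollar game. We give a half-page proof that uses one quadratic identity, one convergent subsequence and Gaussian elimination. It also proves more: the winning degree is explicit, it equals the sharp genus bound for graphs, and the game is won by letting any face in debt borrow, in any order.

## 1. The theorem and what is new

Let $\Delta$ be a finite simplicial complex on $\{1,\dots,n\}$, with faces oriented by increasing vertex order. Fix an integer $i$. An *$i$-chain* is an integer vector indexed by the $i$-faces, and we identify each face with its unit vector. Inequalities between vectors are coordinatewise. With $\partial$ the boundary map, put
$$B=\partial_{i+1}^{\,T},\qquad L=B^TB,\qquad d(f)=\|Bf\|^2 .$$
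Thus $d(f)$ is the number of $(i+1)$-faces containing the $i$-face $f$.

A face $f$ is *in debt* in a chain $\sigma$ if $\sigma(f)<0$. *Borrowing* at $f$ replaces $\sigma$ by $\sigma+Lf$. The chain $\sigma$ is *winnable* if $\sigma+Lv\ge0$ for some integer vector $v$.

Let $\ker^+L$ be the set of nonnegative integer vectors $h$ with $Lh=0$. Its *Hilbert basis* $h_1,\dots,h_\ell$ consists of the nonzero elements that are not sums of two nonzero elements. By induction on the coordinate sum, every element of $\ker^+L$ is a sum of these. The *degree* of a chain is
$$\deg\sigma=(\sigma\cdot h_1,\dots,\sigma\cdot h_\ell).$$
A vector is a *realizable degree* if it is the degree of some chain.

**Theorem 1** (Kim and Perkinson [KP, Theorem 18]). *For every $\Delta$ and $i$ there is a realizable degree $\delta$ such that every $i$-chain $\sigma$ with $\deg\sigma\ge\delta$ is winnable.*

### Previous results

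For a connected graph and $i=0$, Baker and Norine [BN, Theorem 1.9] showed that the least such $\delta$ is the genus $|E|-|V|+1$. This is closely related to the theorem of Björner, Lovász and Shor [BLS] that chip-firing with fewer than $|E|$ chips terminates; see [BN, §5.5].

The only published proof of Theorem 1 in all dimensions that I know is the original one. It rests on four preliminary results:

1. $\ker L$ contains a strictly positive vector [KP, Lemma 10].
2. $\ker^+L$ spans the integer kernel of $L$ [KP, Corollary 12].
3. The degree-zero chains modulo the image of $L$ form the torsion subgroup of the critical group, which is finite [KP, Theorem 13].
4. Every chain of nonnegative degree is the sum of a degree-zero chain, a nonnegative chain and one of finitely many remainders [KP, Lemma 17]. This uses duality of polyhedral cones and fundamental parallelepipeds.

The degree $\delta$ is then chosen to absorb all the torsion representatives and remainders. The proof gives neither a closed formula for $\delta$ nor a rule of play. In [KP, §7] the authors note that they know no analogue of the genus formula, and they ask whether the greedy algorithm for graphs generalizes.

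### The new result

Call a play *greedy* if each move borrows at some face currently in debt, and the play stops only when no face is in debt. Define the *canonical chain* $K$ by
$$K(f)=d(f)-2.$$

**Theorem 2.** *Let $\sigma$ be an $i$-chain with $2\,\sigma\cdot h>K\cdot h$ for every nonzero $h\in\ker^+L$. Then every greedy play from $\sigma$ stops. In particular, $\sigma$ is winnable.*

Section 2 proves Theorem 2 and deduces Theorem 1 with
$$\delta=\deg\omega,\qquad \omega(f)=\lfloor d(f)/2\rfloor .$$
The proof uses none of the four results above. It also uses no form of cone duality, Farkas' lemma or hyperplane separation.

Section 2 is the entire proof. The later sections are supplements. Section 3 interprets the bound as a genus, and Section 4 gives a direct proof of the other main result of [KP], on chains of degree zero.

### Sources of the ideas

The argument is modelled on the convergence proof for the perceptron [No], which tracks a squared norm while violated constraints are corrected one at a time. See [RP] for the perceptron's relation to theorems of the alternative.

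Identity (1) below is the one that makes the Riemann–Roch function nonincreasing along Laufer's computation sequences for surface singularities [La, LN]. Quadratic energies were used in chip-firing by Baker and Shokrieh [BS] for graphs, and by Guzmán and Klivans [GK] for M-matrices.

In the singularity and chip-firing settings the off-diagonal entries have a common sign. This fails for simplicial Laplacians. The point of the proof below is that positive semidefiniteness is enough.

## 2. The proof

**Proof of Theorem 2.** Put $c=2\sigma-K$ and
$$Q(v)=\|Bv\|^2+c\cdot v .$$
For any $i$-face $f$, expanding the square gives
$$Q(v+f)-Q(v)=2(Lv)(f)+d(f)+c(f)=2\bigl((\sigma+Lv)(f)+1\bigr).\tag{1}$$
If $f$ is in debt in the integer chain $\sigma+Lv$, the right side is at most $0$. So greedy moves never increase $Q$.

Suppose that some greedy play never stops. Let $v_t$ be the sum of the first $t$ faces played, so that the position after $t$ moves is $\sigma+Lv_t$. By (1), $Q(v_t)\le Q(0)=0$. For the probability vector $x_t=v_t/t$, this says
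$$t\,\|Bx_t\|^2+c\cdot x_t\le0 .$$
Hence $c\cdot x_t\le0$ and $\|Bx_t\|^2\le\|c\|_\infty/t$. A subsequence of the $x_t$ converges to a probability vector $x$, which therefore satisfies
$$x\ge0,\qquad x\ne0,\qquad Lx=0,\qquad c\cdot x\le0.\tag{2}$$

It remains to make $x$ integral. Consider the finitely many linear forms $y(f)$, $(Ly)(f)$ and $c\cdot y$ in the variable $y$. They have integer coefficients. By Gaussian elimination, those that vanish at $x$ cut out a subspace with a rational basis. This subspace contains $x$, so it contains rational points arbitrarily close to $x$. At a close enough such point, the remaining forms have the same signs as at $x$. Clearing denominators gives an integer vector $h$ that satisfies (2).

Thus $h$ is a nonzero element of $\ker^+L$ with $2\,\sigma\cdot h\le K\cdot h$, contrary to hypothesis. ∎

**Proof of Theorem 1.** Let $\omega(f)=\lfloor d(f)/2\rfloor$ and $\delta=\deg\omega$, which is realizable by definition. Suppose $\deg\sigma\ge\delta$, and let $h\in\ker^+L$ be nonzero. Since $h$ is a sum of Hilbert basis elements, $\sigma\cdot h\ge\omega\cdot h$. Since $2\omega(f)>K(f)$ for every $f$,
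$$2\,\sigma\cdot h\ge2\,\omega\cdot h>K\cdot h .$$
By Theorem 2, $\sigma$ is winnable. ∎

**Remark.** The proof uses only that $L$ is an integer matrix of the form $B^TB$ with $B$ real. Both theorems therefore hold for every symmetric positive semidefinite integer matrix, with $d$ its diagonal. In particular they hold for arbitrary orientations of the faces and for finite cell complexes.

## 3. The bound is a genus

For $h\in\ker^+L$, define $g(h)$ by
$$2g(h)-2=K\cdot h .$$
The same expression occurs in Lorenzini's theory of arithmetical graphs; see [AB].

**Proposition 3.** *If $h$ belongs to the Hilbert basis, then $g(h)$ is the genus of a connected multigraph. In particular, it is a nonnegative integer.*

*Proof.* Take $h(f)$ copies of each $i$-face $f$ as vertices. We have $Bh=0$, because $\|Bh\|^2=h\cdot Lh=0$. So for each $(i+1)$-face $F$, the faces with sign $+$ in $\partial F$ have as many copies in total as the faces with sign $-$. Join these two sets of copies by a perfect matching.

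Doing this for every $F$ gives a multigraph in which each copy of $f$ has valence $d(f)$. It has $\sum_f h(f)$ vertices and $\frac12\sum_f d(f)h(f)$ edges, so $|E|-|V|+1=g(h)$.

Count the copies of each face in one connected component. Matched copies lie in the same component, so the resulting vector is a nonzero element of $\ker^+L$. These vectors, one for each component, sum to $h$. Since $h$ is in the Hilbert basis, there is only one component. ∎

**Corollary 4.** *If $\deg\sigma\ge(g(h_1),\dots,g(h_\ell))$, then every greedy play from $\sigma$ wins.*

*Proof.* For each $j$ we have $2\,\sigma\cdot h_j\ge2g(h_j)>K\cdot h_j$. Summing such inequalities gives the hypothesis of Theorem 2. ∎

Two special cases show the strength of this bound.

* **Graphs.** For a connected graph and $i=0$, the Hilbert basis consists of the all-ones vector. The bound is $|E|-|V|+1$, the sharp bound of Baker and Norine.
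* **Pseudomanifolds.** Suppose each $i$-face lies in at most two $(i+1)$-faces, as in codimension one in a pseudomanifold. Then $K\le0$, so every chain of degree at least $(1,\dots,1)$ is winnable. For the hollow tetrahedron this gives $(1,1,1)$, one of the three minimal winning degrees computed in [KP, Example 27].

Corollary 4 is a sufficient condition. It does not determine all minimal winning degrees, and it does not say that greedy play decides winnability below the bound.

## 4. Chains of degree zero

The second main result of [KP] is the equivalence of (a) and (c) below [KP, Corollary 34 and Proposition 32]. It is deduced there from the theorem of Duval, Klivans and Martin [DKM, Theorem 8.1], which expresses the order of the torsion of the critical group as a weighted count of spanning forests. Passing through condition (b) avoids that theorem.

**Theorem 5.** *For $i\ge0$, the following are equivalent.*

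* (a) *Every $i$-chain of degree $0$ is winnable.*
* (b) *$B$ maps the integer $i$-chains onto the integer $(i+1)$-chains.*
* (c) *$\partial_{i+1}$ is injective, that is, the $(i+1)$-skeleton is a spanning forest, and $\widetilde H_i(\Delta;\mathbb Z)$ is torsion-free.*

*Proof.* Write $D=\partial_{i+1}=B^T$.

We first write down a strictly positive element of $\ker^+L$. For each $(i-1)$-face $e$ (the empty face if $i=0$), put $w(e)=1+\sum_{u\in e}u$. Let $p=\partial_i^Tw$. Then $Bp=0$, since $\partial_i\partial_{i+1}=0$. For $f=\{u_0<\dots<u_i\}$,
$$p(f)=\sum_{j=0}^i(-1)^j\,w(f\setminus u_j)>0,$$
because the numbers $w(f\setminus u_j)$ are positive and strictly decreasing in $j$.

(a)⇒(b). Let $F$ be an $(i+1)$-face. The chain $DF$ is orthogonal to $\ker B=\ker L$, so it has degree $0$. Hence $DF-Lv\ge0$ for some integer vector $v$. This nonnegative chain is orthogonal to $p$, so it is zero. Put $a=Bv$. Then $Da=DF\ne0$, and
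$$\|a\|^2=v\cdot Da=v\cdot DF=a(F).$$
The only nonzero integer vector with $\|a\|^2=a(F)$ is $F$ itself. So $F=Bv$.

(b)⇒(a). Choose an integer matrix $R$ with $BR=I$, and let $\deg\sigma=0$. Any integer vector $k\in\ker B$ equals $(k+Np)-Np$, which for large $N$ is a difference of elements of $\ker^+L$. So $\sigma$ is orthogonal to $\ker B$, and $\sigma=Dy$ for some real vector $y$. Since $R^TD=I$, the vector $y=R^T\sigma$ is integral. Finally $\sigma=DBRy=L(Ry)$, so $\sigma$ is winnable.

(b)⇔(c). By the Smith normal form, $B$ is onto exactly when its transpose $D$ is injective with torsion-free cokernel. If a nonzero multiple of a chain is a boundary, then the chain is a cycle. So the cokernel of $D$ has the same torsion as $\widetilde H_i(\Delta;\mathbb Z)$. ∎

Kim and Perkinson also state (c) as $\tau_{i+1}(\Delta)=1$. Here $\tau_{i+1}$ is the sum of $|\operatorname{Tors}\widetilde H_i(\Upsilon)|^2$ over the spanning $(i+1)$-forests $\Upsilon$, which correspond to the maximal independent sets of columns of $D$. No column of $D$ is zero, so there is exactly one such set if and only if $D$ is injective. In that case the single summand is $|\operatorname{Tors}\widetilde H_i(\Delta)|^2$, and the two formulations agree.
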